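\documentclass[aps,twocolumn,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{times}

\begin{document}
\title{The quadratic wall in classical simulations of fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many force evaluations are needed to compute the classical
fidelity of a Gaussian wavepacket at times $1,\dots,T$ with error $\sigma$.
For kicked maps with bounded force constants and at least logarithmically many
degrees of freedom, the worst-case cost of the best possible algorithm is
asymptotically $T^{2}/(8\sigma^{2})$. The lower bound covers all algorithms
that learn about the potentials by evaluating them, including adaptive, biased,
and nontrajectory methods. It is attained by a symmetrized echo algorithm whose
variance is at most half that of echo-2. A bound that is quadratic up to
logarithms holds already for six degrees of freedom, for both maps and
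Newtonian flows. In this model of computation, the results prove the conjecture
of Mollica, Zimmermann, and Van\'{\i}\v{c}ek that linear scaling with time is
incompatible with independence of dimensionality.
\end{abstract}
\maketitle

\emph{Introduction}. An ordinary classical observable is obtained at all times
from a single ensemble of trajectories. Classical fidelity (CF)
\cite{prosen,benenti}, the classical limit of Peres's quantum fidelity
\cite{peres}, appears to be harder. Mollica, Zimmermann, and Van\'{\i}\v{c}ek
\cite{mzv} showed that its standard estimators become exponentially expensive
with the number $D$ of degrees of freedom (DOF). They found one, called echo-2,
whose variance with $N$ trajectories is $(1-F^{2})/N$ for every $D$, where $F$
is the fidelity. Since echo-2 needs a new backward propagation for each output
time, its cost is quadratic in the length $T$ of the simulation. The authors
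doubted that any algorithm could combine a cost linear in $T$ with independence
of $D$.

Dimension-independent errors were subsequently obtained for autocorrelation
functions \cite{zv} and for the dephasing representation \cite{mv}. The latter
is linear in $T$, but it approximates quantum fidelity and does not compute CF.
Related estimators of a single overlap have been developed for certification
and variational simulation of quantum states
\cite{flammia,sinibaldi,szoldra,hinsche}. Lower bounds are known for measuring
a single overlap \cite{fawzi} and for integrating Langevin dynamics from force
evaluations \cite{cao}. None of these results decides whether work can be
shared among the different times of a fidelity curve, and to our knowledge the
question of Ref.~\cite{mzv} has remained open. Here we answer it and find the
optimal cost, including its numerical prefactor.

\emph{Classical fidelity}. We set $\hbar$ and all masses to one. The
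unperturbed and perturbed potentials are $U_{0}$ and $U_{1}=U_{0}+\epsilon V$,
and $\Phi_{\alpha}^{t}$, $\alpha\in\{0,1\}$, is the corresponding evolution of
$x=(q,p)\in\mathbb{R}^{2D}$. It is either the flow of
$p^{2}/2+U_{\alpha}(q)$ or the $t$th iterate of the kicked map
\begin{equation}
q'=q+p,\qquad p'=p-\nabla U_{\alpha}(q').\label{map}
\end{equation}
Equation (\ref{map}) has the form used for kicked rotators in Ref.~\cite{mzv}
and is also the leapfrog scheme of molecular dynamics. The initial density
$\rho$ is the Wigner function of a pure state, so that
$h^{-D}\int\rho^{2}dx=1$ with $h=2\pi$. Writing
$\rho_{\alpha}^{t}:=\rho\circ\Phi_{\alpha}^{-t}$, CF is
\begin{equation}
F(t):=h^{-D}\!\int dx\,\rho_{0}^{t}\rho_{1}^{t}
=\left\langle \frac{\rho(\Phi_{1}^{-t}\Phi_{0}^{t}x)}{\rho(x)}
\right\rangle _{\rho(x)^{2}}.\label{CF}
\end{equation}
The last expression, an average with the weight $\rho^{2}$, is the echo-2
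algorithm.

\emph{Algorithms}. To attain the optimal cost, the two Hamiltonians should be
treated alike. Draw $x$ with the weight $\rho^{2}$, choose $\alpha$ by a fair
coin, and record
\begin{equation}
Y(t):=\frac{2\rho(x)\rho(x')}{\rho(x)^{2}+\rho(x')^{2}},\qquad
x':=\Phi_{1-\alpha}^{-t}\Phi_{\alpha}^{t}x.\label{sym}
\end{equation}
We call the mean of $N$ independent records echo-S. It is the phase-space form
of the symmetric estimator that Hinsche \emph{et al.} \cite{hinsche} used for
Pauli sampling, and it is akin to Bennett's two-sided sampling \cite{bennett}.
What is new here is its optimality.

By the Liouville theorem, the point $\Phi_{\alpha}^{t}x$ has the probability
density $h^{-D}[(\rho_{0}^{t})^{2}+(\rho_{1}^{t})^{2}]/2$. Hence $Y$ has
expectation $F$. The inequality $|Y|\leq1$ bounds the variance of echo-S by
$(1-F^{2})/N$ for any state. If $\rho\geq0$, then $Y^{2}\leq Y$ and
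\begin{equation}
\sigma_{\text{echo-S}}^{2}\leq N^{-1}F(1-F)\leq(4N)^{-1}.\label{var}
\end{equation}
For a Gaussian wavepacket (GWP), the variance is thus at most $F/(1+F)$ times
that of echo-2, at the same cost per trajectory. For the map (\ref{map}), that
cost is $T$ forward and $1+\dots+T$ backward steps, or $T(T+3)/2$ force
evaluations.

\emph{Efficiency}. We compare echo-S with the following general class of
methods. An algorithm is given $T$, $\sigma$, and an initial GWP
$\rho(x)=2^{D}\exp(-|x-X|^{2})$. In one \emph{evaluation}, it chooses any
$q\in\mathbb{R}^{D}$ and receives the exact values of $U_{0}$, $U_{1}$, and all
their derivatives at $q$. The choice may be random and may depend on previous
answers. All other computation is free. The algorithm must return estimates
satisfying
\[
\mathbb{E}\,[\hat{F}(t)-F(t)]^{2}\leq\sigma^{2},\qquad t=1,\dots,T,
\]
for every center $X$ and all smooth, time-independent potentials whose Hessians
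have operator norm at most $K$. Let $Q_{\text{map}}$ and $Q_{\text{flow}}$ be
the smallest worst-case numbers of evaluations with which this can be done for
maps and for flows. Put $\Lambda:=\ln(T/\sigma)$.

There are absolute constants $K_{0}$ and $C$ such that the following two
statements hold whenever $0<\sigma\leq10^{-2}$, $K\geq K_{0}$, and
$T\geq C\Lambda$. The \emph{main result} is that for all $D\geq C\Lambda$,
\begin{align}
Q_{\text{map}}&\geq\left(1-16\sigma^{2/3}\right)
\frac{(T-C\Lambda)^{2}}{8\sigma^{2}},\label{lower}\\
Q_{\text{map}}&\leq\left\lceil \frac{1}{4\sigma^{2}}\right\rceil
\frac{T(T+3)}{2}.\label{upper}
\end{align}
The first factor in Eq.~(\ref{lower}) always exceeds $1/4$. As
$\sigma\to0$ and $T/\ln(1/\sigma)\to\infty$, the bounds meet:
\begin{equation}
Q_{\text{map}}=[1+o(1)]\,\frac{T^{2}}{8\sigma^{2}}.\label{main}
\end{equation}
The \emph{second result} is that for every $D\geq6$,
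\begin{equation}
Q_{\text{map}},\ Q_{\text{flow}}\geq
\frac{T^{2}}{C\sigma^{2}\Lambda^{2}}.\label{fixedD}
\end{equation}
This excludes any power of $T$ below two, however fast the prefactor is allowed
to grow with $D$, $K$, and $1/\sigma$. There is no conflict with the
linear-time fid-0 algorithm of Ref.~\cite{mzv}, which needs a compact phase
space and pays for its volume. Table~\ref{costs} compares the costs.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lll}
Method & $N\times$ variance & Evaluations\\
\hline
echo-2 \cite{mzv} & $1-F^{2}$ & $\leq T^{2}/(2\sigma^{2})$\\
echo-S & $\leq F(1-F)$ & $\leq T^{2}/(8\sigma^{2})$\\
any algorithm & & $\geq T^{2}/(8\sigma^{2})$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{costs}Worst-case cost of a fidelity curve for a GWP and the map
(\ref{map}), to leading order in the limit of Eq.~(\ref{main}).}
\end{table}

Equation (\ref{upper}) follows from Eq.~(\ref{var}). To prove
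Eqs.~(\ref{lower}) and (\ref{fixedD}), we first bound the cost of a problem
about bits hidden on a graph and then build that problem into a potential. We
borrow three general ideas: hiding a parity along a long path \cite{berry},
using a random graph in which no cycle can be found \cite{childs}, and encoding
symbols in smooth dynamics \cite{moore}. Below, constants in $O(\cdot)$ are
absolute unless stated otherwise, and ``polynomial'' means at most
$(T/\sigma)^{O(1)}$.

\emph{Quadratic growth of the cost on a graph}. Fix $1\leq L\leq T$ and put
$J:=\lceil\sigma^{-4}\rceil$, $M:=\lceil30T^{4}\sigma^{-8}\rceil$. The vertices
are triples $(n,j,v)$, with layer $0\leq n\leq L+3$, block $1\leq j\leq J$, and
$1\leq v\leq M$. For each $n\leq L+2$, block $j$, and color $a\in\{0,1\}$, a
permutation $\pi_{nja}$ defines edges of color $a$ from $(n,j,v)$ to
$(n+1,j,\pi_{nja}(v))$.

All arithmetic of bits is modulo 2. Given bits $z_{kj}$, $1\leq k\leq L$,
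define bits $w_{kj}$ by the unit triangular system
\begin{equation}
z_{kj}=\sum_{n=1}^{k}\left(1+\left\lfloor \frac{k-n}{3}\right\rfloor \right)
w_{nj},\label{zw}
\end{equation}
and let $w_{nj}=0$ for the remaining $n$. Each vertex also has a bit $\gamma$,
which is zero in layer 0. An edge of color $a$ leaving layer $n$ in block $j$
carries the bit
\begin{equation}
\beta:=\gamma(\text{tail})+\gamma(\text{head})+a\,w_{nj}.\label{beta}
\end{equation}
An instance is a choice of $(\pi,z,\gamma)$. A \emph{query} of a vertex reveals
the endpoints, colors, and bits $\beta$ of its at most four edges. Let $f_{k}$
be the fraction of blocks with $z_{kj}=0$.

We claim that if an algorithm with at most $Q$ queries estimates each $f_{k}$
with root-mean-square error at most $\sigma+\sigma^{2}$ on every instance, then
\begin{equation}
Q\geq\left(1-16\sigma^{2/3}\right)\frac{L^{2}}{8\sigma^{2}}.\label{graph}
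\end{equation}

We may assume $Q\leq T^{2}/\sigma^{2}$. Put $\delta:=\sigma^{2/3}$ and draw
$\theta_{1},\dots,\theta_{L}$ independently with density
$\delta^{-1}\cos^{2}[\pi(\theta-\frac12)/(2\delta)]$ on
$|\theta-\frac12|\leq\delta$. Given these numbers, let the $z_{kj}$ be
independent with $\Pr(z_{kj}=0)=\theta_{k}$. Draw the permutations and the bits
$\gamma$ outside layer 0 independently and uniformly. The proof has four steps.

(i) \emph{The algorithm sees a forest.} Reveal edges one at a time, and call a
vertex seen if it has been queried or lies on a revealed edge. A collision
occurs when the far end of a new edge has already been seen. Even if $z$ and
$\gamma$ are known, this end is uniform among at least $M-4Q$ vertices, of
which at most $5Q$ have been seen. The probability of any collision is
therefore at most $20Q^{2}/(M-4Q)\leq\sigma^{4}$.

Modify the algorithm so that it stops just before receiving an answer that
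contains a collision, and then returns $1/2$ for every $k$. Because
$\mathbb{E}(f_{k}-\theta_{k})^{2}\leq1/(4J)$, the triangle inequality shows
that its outputs $\hat{\theta}_{k}$ satisfy
\begin{equation}
[\mathbb{E}(\hat{\theta}_{k}-\theta_{k})^{2}]^{1/2}
\leq\sigma+2\sigma^{2}\leq\sigma(1+\delta).\label{risk}
\end{equation}
The revealed edges now form a forest whose unqueried vertices are leaves. Let
$\nu_{kj}$ count the edges of block $j$ between layers $k$ and $k+1$ with both
ends queried. A forest has no more edges than vertices, so
\begin{equation}
\sum_{k,j}\nu_{kj}\leq Q.\label{budget}
\end{equation}

(ii) \emph{Information must cross every earlier layer.} Let the data consist of
the answers received, all permutations, and the algorithm's random numbers. For
fixed permutations and random numbers, the modified algorithm is a
deterministic procedure that reads edge bits.

Call a set $\Gamma$ of revealed edges in block $j$ closed if it has even degree
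at each vertex outside layer 0. These are exactly the sets for which $\gamma$
cancels from $\sum_{\Gamma}\beta$. The sum is then a linear form in
$z_{1j},\dots,z_{Lj}$ whose value is known. Let $\mathcal{V}_{j}$ be the space
of these forms. Since $\gamma$ is uniform and enters Eq.~(\ref{beta}) linearly,
a given sequence of answers has the same probability for all $z$ that give
these forms their observed values, and probability zero for all other $z$.
Thus, for fixed $\theta$, conditioning $z$ on the data amounts to fixing the
values of the forms in the spaces $\mathcal{V}_{j}$.

Let $k\geq1$. A closed set cannot contain an edge ending in a leaf outside
layer 0, so between layers $k$ and $k+1$ it can use only the $\nu_{kj}$ edges
counted above. If it uses none, its part in layers above $k$ has even degree
everywhere, and is empty because it lies in a forest. Its form then involves
only $w_{nj}$ with $n<k$, hence only $z_{nj}$ with $n<k$. By linearity, the
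coefficients of $z_{kj},\dots,z_{Lj}$ are determined by the edges of $\Gamma$
between layers $k$ and $k+1$. Therefore
\begin{equation}
\dim\left(\mathcal{V}_{j}|_{\geq k}\right)\leq\nu_{kj},\label{cut}
\end{equation}
where $|_{\geq k}$ denotes projection onto these coefficients.

(iii) \emph{Dimension bounds Fisher information.} Fix $\theta$. Let $p_{kj}$
equal $\theta_{k}$ if $z_{kj}=0$ and $1-\theta_{k}$ otherwise, and put
$\zeta_{kj}:=\partial_{\theta_{k}}\ln p_{kj}=\pm1/p_{kj}$. The Fisher
information of the data about $\theta_{k}$ is
\begin{equation}
I_{k}=\mathbb{E}\Big[\sum_{j}\mathbb{E}(\zeta_{kj}|\text{data})\Big]^{2}
=\sum_{j}\mathbb{E}\big[\mathbb{E}(\zeta_{kj}|\text{data})\big]^{2}.
\label{fisher}
\end{equation}
To justify the second equality, follow the conditional expectations query by
query. They are martingales starting from zero. The blocks remain conditionally
independent, and each query concerns one block, so it changes at most one of
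these martingales. All cross terms vanish.

To remove the bias of the bits, we introduce auxiliary marks. Given everything
else, mark each $z_{kj}$ as ``fair'' independently with probability
$(\frac12-\delta)/p_{kj}$. Either value of the bit then occurs together with
the mark with probability $\frac12-\delta$, so fair bits are uniform a priori.
Let $\mathcal{D}_{kj}$ be the event that some form in $\mathcal{V}_{j}$
contains $z_{kj}$ and no fair bit other than possibly $z_{kj}$. This event does
not depend on the mark of $z_{kj}$.

Add to the data the marks of all other bits in block $j$ and the values of
those that are not fair. On $\mathcal{D}_{kj}$, this determines $z_{kj}$.
Outside $\mathcal{D}_{kj}$, the linear constraints on the other fair bits have
equally many solutions for either value of $z_{kj}$. In that case $z_{kj}$
keeps its original distribution and $\zeta_{kj}$ has conditional mean zero.
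Jensen's inequality gives
\begin{align*}
\mathbb{E}\big[\mathbb{E}(\zeta_{kj}|\text{data})\big]^{2}
&\leq\mathbb{E}\big[p_{kj}^{-2}\mathbf{1}_{\mathcal{D}_{kj}}\big]
=\mathbb{E}\bigg[\frac{\mathbf{1}_{\mathcal{D}_{kj}}
\mathbf{1}_{z_{kj}\text{ fair}}}{p_{kj}(\frac12-\delta)}\bigg]\\
&\leq(\tfrac12-\delta)^{-2}\Pr(k\in\mathcal{K}_{j}),
\end{align*}
where $\mathcal{K}_{j}$ is the set of $k$ for which $z_{kj}$ is fair and
$\mathcal{D}_{kj}$ occurs.

For each $l\in\mathcal{K}_{j}$ there is a form whose only fair bit is $z_{lj}$.
The forms with $l\geq k$ remain linearly independent after the projection in
Eq.~(\ref{cut}). Hence $\mathcal{K}_{j}$ has at most $\nu_{kj}$ elements
$l\geq k$. Summing over $k$ and $j$ and using Eq.~(\ref{budget}) gives
$\sum_{j}\sum_{l\in\mathcal{K}_{j}}l\leq Q$. Consequently,
\begin{equation}
\sum_{k=1}^{L}k\,I_{k}\leq\frac{4Q}{(1-2\delta)^{2}}.\label{sumrule}
\end{equation}
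This inequality is the origin of the quadratic cost. Information about
$\theta_{k}$ has a price proportional to $k$, and the prices for different $k$
add.

(iv) \emph{Accuracy requires information.} The van Trees inequality \cite{gill}
states that any estimator, biased or not, of a scalar parameter has mean square
error at least $1/(\mathbb{E}I+I_{\ast})$. Here $I$ is the Fisher information
of the data and $I_{\ast}$ that of the prior density, which must be absolutely
continuous and vanish at the ends of its interval. Our prior has
$I_{\ast}=\pi^{2}/\delta^{2}$. The likelihood is regular, because the finitely
many sequences of answers have probabilities polynomial in $\theta$.

Apply the inequality to $\theta_{k}$ with the other parameters fixed, and
average over the latter using convexity of the reciprocal. With
Eq.~(\ref{risk}) and $\sigma^{2}=\delta^{3}$, we obtain
\[
\mathbb{E}I_{k}\geq\frac{1}{\sigma^{2}(1+\delta)^{2}}
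-\frac{\pi^{2}}{\delta^{2}}\geq\frac{1-(2+\pi^{2})\delta}{\sigma^{2}}.
\]
Substitution into the average of Eq.~(\ref{sumrule}) proves Eq.~(\ref{graph}),
since $\sum_{k}k\geq L^{2}/2$ and $6+\pi^{2}<16$.

\emph{Hamiltonian realization of the graph}. For every instance we now
construct potentials such that
\begin{equation}
|F(t_{k})-f_{k}|\leq\sigma^{2},\qquad k=1,\dots,L,\label{goal}
\end{equation}
and such that one graph query suffices to answer one evaluation. The integer
times $t_{k}$ and the initial state will not depend on the instance. If
$t_{L}\leq T$, every CF algorithm then obeys Eq.~(\ref{graph}). We begin with
kicks that change from step to step and remove the time dependence at the end.

In the coordinates $(\xi,\eta):=(q,q+p)$, the step (\ref{map}) with
$U=|q|^{2}-G$ reads
\[
S_{G}(\xi,\eta)=(\eta,\,-\xi+\nabla G(\eta)).
\]
Let $R_{\kappa}$ be this map for one DOF with $G=\kappa q^{2}/2$, and let
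$Z_{\mu}(\xi,\eta):=(\xi/\mu,\mu\eta)$. Direct multiplication gives
\begin{gather}
R_{0}^{4}=R_{-1}^{3}=1,\qquad R_{-2}R_{-1/2}R_{-2}=Z_{2},\label{linear}\\
S_{G}=Z_{\mu}\,S_{G(\cdot/\mu)}\,Z_{\mu}.\label{soften}
\end{gather}
The rescaling in Eq.~(\ref{soften}) divides the Hessian by $\mu^{2}$. Any step
with a polynomial Hessian can therefore be replaced exactly by $O(\Lambda)$
steps with Hessians $O(1)$.

We use three ``drivers'' $r^{0},r^{1},r^{2}$, which select the colors, a
``seed'' $g$, which selects the starting vertex, and a ``memory''
$u\in\mathbb{R}^{m}$. Driver indices are taken modulo 3. The memory stores a
label $y=(j,v,s)$, where $s$ is a bit. Following an edge permutes the labels:
\[
\Pi_{na}(j,v,s):=(j,\pi_{nja}(v),s+\beta),
\]
where $\beta$ is the bit on that edge. We set $\Pi_{-1,a}:=1$. There are
$P:=JM$ labels with $s=0$. We enumerate them as $\bar{y}_{d}$, with
$d\in\mathbb{Z}$ taken modulo $P$.

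Choose $2\leq W\leq2P+1$ and $m=O(\Lambda)$ with $W^{m}\geq2P+1$. For a length
$b$ fixed below, take a maximal $5b$-separated set containing the origin in the
ball of radius $5bW$. Balls of radius $5b$ about its points cover that ball, so
it has at least $W^{m}$ points. We can thus assign to the $2P$ labels positions
$c(y)$ at least $5b$ from each other and from the origin, with $|c(y)|\leq5bW$.

Fix a smooth even cutoff $\chi$, equal to 1 on $[-1,1]$ and to 0 outside
$[-2,2]$, and put $\chi_{b}(u):=\chi(|u|/b)$. For a length $\ell>4b$, let
$\psi$ be smooth, equal to 1 on $[b,\ell-b]$ and to 0 outside $(0,\ell)$, with
$\psi'=O(b^{-1})$ and $\psi''=O(b^{-2})$. Both cutoffs take values in $[0,1]$.
Put $\psi_{d}(r):=\psi(r-d\ell)$. Finally, let $\lambda>\ell$ be a power of
two.

The GWP starts at the origin. It first undergoes a preparation that is the same
for both Hamiltonians and for all instances.

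(a) Apply $R_{-1}R_{0}^{3}$ to every DOF, after which $(\xi,\eta)$ equals the
initial $(q,p)$. Then apply $Z_{\lambda}$ to the drivers and the seed, while
the memory undergoes $R_{-1}^{3}=1$ repeatedly. Denote the resulting
coordinates of driver $i$ by $(B_{i},A_{i})$ and those of the seed by
$(B_{g},A_{g})$.

(b) Apply $R_{0}^{3}S_{\phi'}$ and then $S_{\phi''}R_{0}^{3}$. These are the
shears $\xi\mapsto\xi-\nabla\phi'(\eta)$ and
$\eta\mapsto\eta+\nabla\phi''(\xi)$. With $c_{d}:=c(\bar{y}_{d})$, we take
\begin{align*}
\phi'&:=-\chi_{b}(u)\sum_{d\in\mathbb{Z}}\psi_{d}(g)\,u\cdot c_{d},\\
\phi''&:=\chi_{b}(g)\sum_{d=0}^{P-1}\chi_{b}(u-c_{d})
\left[(u-c_{d})\cdot c_{d}-d\ell g\right].
\end{align*}

(c) In eight steps, apply $R_{-1}^{8}=R_{-1}^{2}$ to driver 0,
$R_{-1}^{4}R_{0}^{4}=R_{-1}$ to driver 1, and $R_{0}^{8}=1$ to the other DOF.

Call an initial point \emph{regular} if the four amplitudes $A$ are at least
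$2b$ from $\ell\mathbb{Z}$ and the initial coordinates other than the four
momenta $A/\lambda$ have total norm at most $b/4$. For such a point, let
$d\in\{0,\dots,P-1\}$ be the residue of $\lfloor A_{g}/\ell\rfloor$. The only
effect of (b) is to add $c_{d}$ to both memory coordinates and to replace
$A_{g}$ by $A_{g}-d\ell$. The number $d$ is thereby moved from the seed to the
memory.

Write $(q_{-1},q_{0})$ for $(\xi,\eta)$ after the preparation. In the following
steps $n=0,\dots,L+2$, we use
\begin{equation}
G=-\tfrac12|q|^{2}+\phi_{n}(q)+\alpha\ell\,r^{n},\label{G}
\end{equation}
so the perturbation is a uniform force on one driver. The instance enters only
through
\begin{align}
\phi_{n}:=&\sum_{y}\sum_{d,d'\in\mathbb{Z}}
\psi_{d}(r^{n-1})\,\psi_{d'}(-r^{n-2})\,\chi_{b}(u-c(y))\nonumber\\
&\times[u-c(y)]\cdot
\left[c(\Pi_{nd}y)+c(y)+c(\Pi_{n-1,d'}^{-1}y)\right],\label{phi}
\end{align}
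where $d$ and $d'$ are read modulo 2 when used as colors. At most one summand
is nonzero at any point, and the last bracket has norm at most $15bW$. Hence
the Hessian of $\phi_{n}$ is $O(W)$, independently of $m$. Near any point only
one label $y=(j,v,s)$ contributes, so a query of $(n,j,v)$ determines
$\phi_{n}$ and all its derivatives there.

\emph{Fidelity of the model}. The equation of motion is
\[
q_{n+1}+q_{n}+q_{n-1}=\nabla\phi_{n}(q_{n})+\alpha\ell\,e_{n},
\]
where $e_{n}$ is the unit vector along $r^{n}$. For a regular point it has the
following exact solution. The drivers move as
\begin{equation}
r_{n}^{i}=\begin{cases}
B_{i}, & n\equiv i,\\
A_{i}(n), & n\equiv i+1,\\
-A_{i}(n)-B_{i}, & n\equiv i+2,
\end{cases}\label{drivers}
\end{equation}
where congruences are modulo 3 and
\[
A_{i}(n):=A_{i}+\alpha\ell\,\#\{l:0\leq l<n,\ l\equiv i\}.
\]
The seed moves with period 3. The memory follows
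\begin{equation}
u_{n}=c(y_{n})+\tilde{u}_{n},\qquad y_{n+1}=\Pi_{na_{n}}y_{n},\label{memory}
\end{equation}
with $y_{-1}=y_{0}=\bar{y}_{d}$ and colors
$a_{n}:=\lfloor A_{n-1}(n)/\ell\rfloor\bmod2$. The remainder satisfies
$\tilde{u}_{n+1}+\tilde{u}_{n}+\tilde{u}_{n-1}=0$, so it has period 3 and norm
at most $b/2$.

To check this, note that $r_{n}^{n-1}=A_{n-1}(n)$ and
$-r_{n}^{n-2}=A_{n-2}(n-1)+B_{n-2}$ select the colors $a_{n}$ and $a_{n-1}$ in
Eq.~(\ref{phi}). All three cutoffs of the selected summand equal 1 nearby. Thus
$\phi_{n}$ exerts no force on the drivers, and
$\nabla_{u}\phi_{n}=c(y_{n+1})+c(y_{n})+c(y_{n-1})$, as required. The same
verification applies to any initial label $y_{-1}=y_{0}$, including one with
$s=1$.

Let $t_{k}$ be the time at which step $n=k+2$ is completed. Propagate a regular
point $x$ to this time with $\alpha=0$ and back with $\alpha=1$, and call the
result $x'$. The backward trajectory is again of the form
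(\ref{drivers})--(\ref{memory}), with amplitudes
\[
A_{i}'=A_{i}-\ell\,\#\{l:0\leq l\leq n,\ l\equiv i\}
\]
and labels fixed by $y_{n}'=y_{n}$. Indeed, this perturbed solution has the
same $(q_{n},q_{n+1})$ as the forward one. Its colors are
\[
a_{\tau}'=a_{\tau}+\lfloor(n+1-\tau)/3\rfloor\bmod2,\qquad0\leq\tau\leq n.
\]
The two paths in the graph join layer 0 to the same vertex of layer $n$. All
bits $\gamma$ cancel along the round trip, and by Eq.~(\ref{zw}) the label
$y_{0}'$ carries the bit
\begin{equation}
s'=\sum_{\tau=0}^{n-1}(a_{\tau}+a_{\tau}')\,w_{\tau j}=z_{kj},\label{echo}
\end{equation}
where $j$ is the block of $\bar{y}_{d}$.

Call $x$ \emph{good} if it is regular and $|x|\leq b/4$. If $z_{kj}=0$, then
$y_{0}'=\bar{y}_{d'}$ for some $0\leq d'<P$. Thus $x'$ is the regular point
obtained from $x$ by replacing $A_{i}$ with $A_{i}'$ and $A_{g}$ with
$A_{g}+(d'-d)\ell$. It follows that $|x'-x|\leq(L+3+P)\ell/\lambda$. For good
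$x$,
\[
\rho(x')/\rho(x)=1+O(\Delta),\qquad\Delta:=b(T+P)\ell/\lambda,
\]
provided $\Delta\leq1$. If $z_{kj}=1$, the returning memory lies outside the
supports of $\phi'$ and $\phi''$, so its displacement is not undone. Then
$|x'|\geq4b$ and $\rho(x')/\rho(x)\leq e^{-b^{2}}$ for good $x$.

It remains to average with the weight $\rho^{2}$, under which all initial
coordinates are independent normal variables of variance $1/4$. Each amplitude
$A$ has a unimodal density bounded by $1/\lambda$. Comparing a sum with an
integral shows that its density modulo any period differs from the uniform one
by at most $1/\lambda$. Therefore $d$, and with it $j$, is uniform up to an
error $O(P\ell/\lambda)$ in total variation. The same estimate and Markov's
inequality show that $x$ fails to be good with probability
$O(m/b^{2}+b/\ell)$.

The ratio in Eq.~(\ref{CF}) has second moment 1. By the Cauchy--Schwarz
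inequality, the points that are not good contribute at most the square root of
their probability. Altogether,
\[
|F(t_{k})-f_{k}|=O\left(\sqrt{m/b^{2}+b/\ell}+\Delta+e^{-b^{2}}\right).
\]
Choose $b$, $\ell$, and $\lambda$, in this order, as sufficiently large
constant multiples of $\sqrt{m}\,\sigma^{-2}$, $b\sigma^{-4}$, and
$b(T+P)\ell\sigma^{-2}$, rounding $\lambda$ up to a power of two. All three are
polynomial, and the error is at most $\sigma^{2}/2$. The Hessians of $\phi'$
and $\phi''$ are polynomial as well. By Eqs.~(\ref{linear})--(\ref{soften}),
the whole preparation takes $O(\Lambda)$ steps with Hessians $O(1)$.

For the main result, take $W=2$ and $m=\lceil\log_{2}(2P+1)\rceil=O(\Lambda)$.
The steps (\ref{G}) already have bounded Hessians, so $t_{k}=k+O(\Lambda)$. We
can choose $L=T-O(\Lambda)$.

For the second result, take $m=1$ and $W=2P+1$, so that there are five DOF. By
Eq.~(\ref{soften}), each step (\ref{G}) becomes $O(\Lambda)$ steps with bounded
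Hessians. We can choose $L$ to be at least a constant multiple of $T/\Lambda$.

\emph{Flows and time-independent potentials}. The five-DOF model can also be
run in continuous time. Identify $(\xi,\eta)$ with $(p,q)$ and omit the first
operation in (a), since the GWP is already isotropic in these coordinates.
Before the replacement (\ref{soften}), every step consists of a kick
$p\mapsto p-\nabla\phi(q)$ followed by maps $R_{\kappa}$. Here $\phi$ is $0$,
$\phi'$, $\phi''$, or $\phi_{n}+\alpha\ell r^{n}$.

Any real $2\times2$ matrix of determinant 1 is the unit-time propagator of
$\ddot{q}=-\kappa(t)q$ for some smooth $\kappa$ supported inside $(0,1)$. This
follows by inverse engineering, as in Ref.~\cite{chen}. Combine the two
fundamental solutions into one complex function $\Psi$. Near $t=0$ it must be
$1+it$, and near $t=1$ it must be the affine function prescribed by the matrix.
Both satisfy $\operatorname{Im}(\bar{\Psi}\dot{\Psi})=1$. Join their moduli by
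a smooth $\varrho>0$ such that $\int_{0}^{1}\varrho^{-2}dt$ equals the required
phase modulo $2\pi$. This is possible because the integral can be increased
continuously without bound. Then $\Psi=\varrho\exp(i\int_{0}^{t}\varrho^{-2})$
solves the equation with $\kappa=\varrho^{-4}-\ddot{\varrho}/\varrho$. We need
only the four matrices $R_{\kappa}$ of Eq.~(\ref{linear}), $Z_{2}^{\pm1}$, and
free flight for time $-1/2$. The force constants are therefore $O(1)$.

To realize a kick, fix a smooth pulse $\vartheta\geq0$ of unit integral,
supported inside $(0,1)$ and symmetric about $1/2$. Apply in succession
$Z_{\mu}$, free flight for time $-1/2$, the potential
$\vartheta(t)\phi(q/\mu)$ for unit time, free flight for time $-1/2$, and
$Z_{\mu}^{-1}$. In the unscaled variables, the pulse obeys
\[
\dot{q}=p/\mu^{2},\qquad\dot{p}=-\vartheta(t)\nabla\phi(q).
\]
On both legs of the echo of a good point, $p$ and $\nabla\phi$ are polynomial,
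and $\nabla\phi$ is constant within unit distance of the point where the kick
acts. For a sufficiently large polynomial power of two $\mu$, the motion stays
within that distance and the Hessian of $\phi(\cdot/\mu)$ is $O(1)$. The
momentum then changes by exactly $-\nabla\phi$. The position changes by
\[
\mu^{-2}\left[-\tfrac12p+\left(p-\tfrac12\nabla\phi\right)
-\tfrac12(p-\nabla\phi)\right]=0.
\]
The echoes of good points are thus reproduced exactly, with an integer duration
$O(\Lambda)$ per nonzero kick and unit duration per linear step. The estimate
for the other points used only conservation of volume, so it remains valid.

Finally, we remove the time dependence with one more DOF, a clock
$(q_{c},p_{c})$. For flows, let $U_{\alpha}(q,t)$ be the potential just
constructed. For maps with successive potentials $U_{\alpha}^{(n)}$,
$n\geq1$, let $U_{\alpha}(q,t):=\sum_{n}\chi(8t-8n)U_{\alpha}^{(n)}(q)$. In
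both cases the potential is zero before and after the construction. Define
\begin{equation}
\tilde{U}_{\alpha}(q,q_{c}):=\chi(|q|/\sqrt{\omega})\,
U_{\alpha}(q,q_{c}/\omega),\label{clock}
\end{equation}
and center the clock's GWP at $(q_{c},p_{c})=(0,\omega)$.

For large $\omega$, we have $U_{\alpha}=O(\omega)$ and
$\nabla U_{\alpha}=O(\sqrt{\omega})$ on the support of the cutoff. Hence the
Hessian of $\tilde{U}_{\alpha}$ in $q$ is $O(1)$. The time derivatives of
$U_{\alpha}$ and $\nabla U_{\alpha}$ grow at most quadratically and linearly in
$q$, respectively. The second derivatives involving $q_{c}$ therefore tend
uniformly to zero as $\omega\to\infty$. This gives an absolute bound $K_{0}$ on
the full Hessian.

In the same limit, the cutoff becomes 1 and the force on the clock vanishes on
every bounded set of $q$. In the variables
$(q,p,q_{c}-\omega t,p_{c}-\omega)$, both forward and backward evolutions
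converge pointwise to the time-dependent dynamics together with a free clock.
The free motion cancels in the echo. By dominated convergence,
$h^{-D}\int\rho(x)\rho(x')dx$ converges to the fidelity computed above. There
are finitely many instances and times $t_{k}$, so a single $\omega$ makes all
differences smaller than $\sigma^{2}/2$. This proves Eq.~(\ref{goal}).

Near any point, the potentials (\ref{clock}) involve at most one $\phi_{n}$, so
one graph query still answers one evaluation. The system has $m+5$ DOF, and
adding free DOF changes neither $F$ nor the Hessian bound. Inserting the two
choices of $L$ into Eq.~(\ref{graph}) proves Eqs.~(\ref{lower}) and
(\ref{fixedD}).

\emph{Conclusion}. The exponential dependence on dimensionality found in
Ref.~\cite{mzv} was caused by the choice of sampling. The quadratic dependence
on time belongs to the problem itself. For GWPs and kicked maps, echo-S has
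asymptotically the smallest worst-case cost of all algorithms based on local
evaluations, and echo-2 is within a factor of four of it. The obstruction
persists when the perturbation is known in advance, since $U_{1}-U_{0}$ is the
same for all our instances.

These are worst-case statements, proved with specially constructed potentials
on an unbounded phase space. They do not exclude faster methods that exploit
separability, a small phase-space volume, or known smoothness of $F(t)$. They
show that any such speedup must rest on an assumption beyond bounded force
constants. We have not determined whether the logarithms in Eq.~(\ref{fixedD})
are necessary, nor the optimal prefactor for flows or for Wigner functions with
negative values.

\end{document}
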